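# Counting the components of mutation graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordovil and Las Vergnas conjectured that any two uniform oriented matroids of rank $r$ on $n$ elements are connected by mutations. Gu and Knauer recently disproved this in every rank $r\ge 7$ and asked for the asymptotic number of connected components. We show that this number is $2^{\Theta(n^{r-1})}$ for every fixed $r\geq 7$. Up to the constant in the exponent, there are therefore as many components as oriented matroids. The previous lower bound was $2^{\Omega(n^{r-8})}$, for $r\ge 10$. The proof produces two inequivalent liftings of a single real vector configuration and chooses between them independently at each point of a lattice box.

## 1. Introduction

A mutation is the elementary move between simple arrangements of pseudohyperplanes: one of them is pushed across a vertex, and the chirotope changes on a single basis. Ringel proved that these moves connect all uniform oriented matroids of rank $3$ on a given ground set [Rin57]. Roudneff and Sturmfels showed that they connect the realizable ones in every rank, and recorded the conjecture of Cordovil and Las Vergnas that they connect all of them [RS88]. Knauer and Marc verified connectivity, up to reorientation, on at most nine elements [KM23]. For the related flip graphs of zonotopal tilings, connectivity was disproved by Liu [Liu20].

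Let $c(n,r)$ be the number of connected components of the mutation graph in rank $r$ on $n$ labeled elements. Gu and Knauer proved that $c(n,r)>1$ for $r\ge7$ and $n\ge r+17$, and that
$$2^{\Omega(n^{r-8})}\le c(n,r)\le 2^{O(n^{r-1})}$$
for fixed $r\ge 10$ [GK26, Thm. 1.6]. The upper bound simply counts all oriented matroids. They asked for the true asymptotic behavior [GK26, Question 1.7]. We determine the order of the exponent in all the ranks covered by their counterexample.

*Theorem.* For every fixed $r\ge 7$, we have $c(n,r)=2^{\Theta(n^{r-1})}$ as $n\to\infty$. The same holds for the mutation graphs on reorientation classes and on their isomorphism classes.

The lower bound in [GK26] attaches an arbitrary oriented matroid of rank $r-7$ to one fixed obstruction of rank $7$, which accounts for the loss in the exponent. We instead place an obstruction at each of $\Omega(n^{r-1})$ points of an arrangement of $n$ real hyperplanes. Perturbing the multiple points of a grid independently is the classical way to produce many oriented matroids [BLSWZ, §7.4], and we give the version we need in Part 2. It requires an obstruction that looks like a real arrangement at infinity. This is supplied by the following result, proved in Part 3.

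*Theorem.* There is a uniform oriented matroid $M$ of rank $4$ with an element $g$ that bounds no simplicial tope and such that $M/g$ is realizable.

Elements bounding no simplicial tope were first constructed by Richter-Gebert [Ric93], and smaller examples are due to Bokowski and Rohlfs [BR01] and to Hall [Hal04]. Since we need to control the contraction, we give a complete construction. It resembles Richter-Gebert's in assembling several copies of a small non-Euclidean piece. The technique of flattening a cyclic configuration and placing copies of it along the boundary of a simplex appears in work of Laplante-Anfossi, Medina-Mardones and Padrol [LMP25], who use it to force cellular loops in polytopes.

In Part 4 we combine this example with two lemmas of Gu and Knauer and prove the main theorem. Our argument does not cover the ranks $4$, $5$ and $6$.

### Preliminaries

We follow [BLSWZ]. An oriented matroid of rank $r$ is a pair $\pm\chi$ of chirotopes, and it is *uniform* if every $r$-subset is a basis. A basis of a uniform oriented matroid is a *mutation* if reversing its sign alone gives a chirotope. The *mutation graph* has the uniform oriented matroids of a given rank and ground set as vertices, and these reversals as edges.

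For oriented matroids of the same rank and ground set, we write $U\rightsquigarrow M$ if their chirotopes can be chosen to agree on every basis of $M$. A tope of a simple oriented matroid of rank $r$ is *simplicial* if it has exactly $r$ facets. An element is *mutation-free* if it supports no facet of a simplicial tope.

We use three standard facts.

1. An alternating map $\chi\colon E^r\to\{+,-,0\}$ that is nonzero on tuples of distinct elements is a chirotope if and only if it satisfies the three-term Grassmann–Plücker relations [BLSWZ, Thm. 3.6.2]. Equivalently, $\chi(A,\cdot,\cdot)$ is a chirotope of rank $2$ on $E\setminus A$ for every ordered $(r-2)$-subset $A$.
2. Given elements $e_1,\dots,e_k$, the *lexicographic extension* by a new element $e'$ takes $\chi(A,e')$ to be the first nonzero value among $\chi(A,e_1),\dots,\chi(A,e_k)$, and $0$ if there is none. It is an oriented matroid, and it is realizable if the original one is [BLSWZ, §7.2].
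3. For fixed $r\ge3$, there are $2^{O(n^{r-1})}$ uniform oriented matroids of rank $r$ on $n$ labeled elements [BLSWZ, Cor. 7.4.3].

## 2. Liftings

In §2.1 we fix the language of liftings, vertices and rays. In §2.2 we show that the multiple points of a real arrangement can be resolved independently by arbitrary liftings.

### 2.1. Vertices and rays

**2.1.1.** A family $(\ell_e)_{e\in E}$ of at least $d$ linear forms on $\mathbb R^d$ is *generic* if any $d$ of them are independent. A *lifting* of it is a uniform oriented matroid $\Lambda$ of rank $d+1$ on $E\sqcup\{g\}$ such that $\Lambda/g$ is the oriented matroid of the forms. We also write $\Lambda$ for its chirotope, normalized by
$$\Lambda(e_1,\dots,e_d,g)=\operatorname{sign}\det(\ell_{e_1},\dots,\ell_{e_d}).$$
For example, for generic constants $b_e$, the affine functions $\ell_e+b_e$ and the constant function $g=1$ define a lifting.

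**2.1.2.** Suppose that $d=3$. A *vertex* of $\Lambda$ is a triple $\{a,b,c\}\subseteq E$. Its *side* with respect to another element $e\in E$ is the sign
$$\Lambda(a,b,c,e)\,\Lambda(a,b,c,g).$$
A *ray* from this vertex along the *line* $ab$ is given by a nonzero vector $z\in\ker\ell_a\cap\ker\ell_b$, up to positive scaling. We say that $e$ *crosses* the ray if the side of the vertex with respect to $e$ is $-\operatorname{sign}\ell_e(z)$. The ray is *free* if no element of $E\setminus\{a,b,c\}$ crosses it. For a lifting defined by affine functions, these terms have their usual meaning.

**2.1.3.** *Lemma.* If no vertex of $\Lambda$ has a free ray along each of its three lines, then $g$ is mutation-free.

*Proof.* Suppose that a simplicial tope is bounded by $a,b,c,g$. Replacing it by its opposite, we may assume that it is positive on $g$. One of its four cocircuits vanishes on $a,b,c$ and records the sides of this vertex. The other three vanish on $g$ and on two of $a,b,c$. They are cocircuits of $\Lambda/g$, hence of the form $(\operatorname{sign}\ell_e(z))_e$ for rays $z$ along the three lines. Cocircuits of one tope never have opposite signs, so these rays are free. ∎

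### 2.2. Resolving multiple points

**2.2.1.** Let $(h_e)_{e\in E}$ be affine functions defining distinct hyperplanes of $\mathbb R^d$, with $d\ge2$. Assume that their linear parts span, and that any $d$ pairwise non-parallel hyperplanes have independent linear parts. Let $\chi_0$ be the chirotope of these functions together with $g=1$.

Write $E_p$ for the set of hyperplanes through a point $p$. They are pairwise non-parallel, so their linear parts form a generic family whenever $|E_p|\ge d$.

**2.2.2.** *Lemma.* Let $P$ be a finite set of points, each lying on more than $d$ of the hyperplanes. For each $p\in P$, let $\Lambda_p$ be a lifting of the linear parts of $(h_e)_{e\in E_p}$. Then there is a uniform chirotope $\chi$ on $E\sqcup\{g\}$ that agrees with $\chi_0$ wherever $\chi_0\neq0$ and restricts to $\Lambda_p$ on each $E_p\sqcup\{g\}$.

*Proof.* A small generic perturbation of the $h_e$ gives a uniform chirotope $\chi'$ that agrees with $\chi_0$ wherever $\chi_0\ne0$. For an ordered $(d+1)$-subset $B$, set
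$$\chi(B)=\begin{cases}\Lambda_p(B)&\text{if }B\subseteq E_p\text{ for some }p\in P,\\ \chi'(B)&\text{otherwise.}\end{cases}$$
In the first case $p$ is determined by $B$, and $\chi_0(B)=0$. Hence $\chi$ agrees with $\chi_0$ where required. It restricts to $\Lambda_p$ by the normalization in §2.1.1.

It remains to show that $\psi=\chi(A,\cdot,\cdot)$ is a chirotope of rank $2$ for every ordered $(d-1)$-subset $A$. If $A$ is contained in no $E_p$ with $p\in P$, then $\psi=\chi'(A,\cdot,\cdot)$ and we are done.

Otherwise, the hyperplanes of $A$ meet in a line $L$ through a point of $P$, and no other hyperplane contains $L$. Up to a global sign, $\psi_0=\chi_0(A,\cdot,\cdot)$ is the chirotope of the restrictions to $L$ of the remaining functions. It has rank $2$ and no loops. One of its parallel classes consists of the functions that are constant on $L$. Each of the others consists of the functions vanishing at a given point of $L$.

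For every class $K$ there is an element $x\notin K$ such that $\psi$ is a chirotope on $K\cup\{x\}$. If $K$ corresponds to a point $q\in P$, take $x=g$, so that $\psi=\Lambda_q(A,\cdot,\cdot)$ on this set. For any other class, take any $x\notin K$, so that $\psi=\chi'(A,\cdot,\cdot)$ on this set.

Now reorient so that the vectors realizing $\psi_0$ lie in an open half-plane, and regard $\psi$ as a tournament. Between different classes it agrees with $\psi_0$, which orders the classes linearly. In particular, $\psi(x,\cdot)$ is constant on $K$. The three-term relations involving $x$ then say that $K$ contains no directed triangle. Thus the whole tournament is transitive, and a transitive tournament is a chirotope of rank $2$. ∎

## 3. A mutation-free plane at infinity

In §3.1 we describe a lifting of six forms that has no last vertex in a certain direction. In §3.2 we flatten four copies of it onto the planes of a tetrahedron. The resulting lifting has no vertex with three free rays on distinct lines.

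### 3.1. A lifting without a last vertex

**3.1.1.** Let $u_0,u_1,u_2$ be the coordinates of $\mathbb R^3$, with indices modulo $3$, and put
$$w_i=2u_i+u_{i+1}-4u_{i+2}-1,\qquad \bar w_i=u_i+2u_{i+1}-4u_{i+2},\qquad \tau=u_0+u_1+u_2 .$$
Let $\Lambda$ be the oriented matroid of the six affine functions $u_i,w_i$ and $g=1$. Note that $\bar w_i$ is *not* the linear part of $w_i$: two coefficients have been exchanged.

**3.1.2.** *Proposition.* The six forms $u_i,\bar w_i$ are generic, and $\Lambda$ is a lifting of them. The form $\tau$ is nonzero on every ray. No vertex has free rays with $\tau>0$ along all three of its lines.

*Proof.* Everything is invariant under the cyclic shift of indices, so there are five lines to consider. The second column below parametrizes each line in the arrangement of the $u_i,w_i$. The third lists the other four planes in the order in which they are met, with the corresponding values of $s$. The fourth gives a vector $z$ annihilated by the two corresponding forms among the $u_i,\bar w_i$.

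| line | parametrization | crossings | $z$ | signs |
|---|---|---|---|---|
| $u_1u_2$ | $(s,0,0)$ | $w_1(-\frac14),\ u_0(0),\ w_0(\frac12),\ w_2(1)$ | $(1,0,0)$ | $-+++$ |
| $u_0w_0$ | $(0,1+4s,s)$ | $w_2(-\frac5{14}),\ u_1(-\frac14),\ w_1(-\frac19),\ u_2(0)$ | $(0,2,1)$ | $-+++$ |
| $u_0w_1$ | $(0,s,1-2s)$ | $u_1(0),\ w_2(\frac18),\ u_2(\frac12),\ w_0(\frac59)$ | $(0,2,-1)$ | $+--+$ |
| $u_0w_2$ | $(0,s,\frac12+2s)$ | $w_0(-\frac37),\ u_2(-\frac14),\ u_1(0),\ w_1(\frac18)$ | $(0,1,4)$ | $-+++$ |
| $w_1w_2$ | $(8s-1,9s-1,14s-1)$ | $w_0(0),\ u_2(\frac1{14}),\ u_1(\frac19),\ u_0(\frac18)$ | $(9,8,14)$ | $-+++$ |

In each row the four parameters are distinct, so $\Lambda$ is uniform. The last column gives the signs of the slopes of the four listed functions along the line. These are also the signs of the corresponding forms $u_i,\bar w_i$ at $z$. Therefore $\Lambda/g$ has the same cocircuits as the family $u_i,\bar w_i$, which proves the first claim. The second holds because $\tau(z)>0$ in every row.

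The agreement of signs also shows that the ray $z$ from a vertex is free exactly when that vertex is last in its row. Suppose that a vertex is last on all three of its lines. Up to a shift, it contains $\{u_1,u_2\}$ or $\{w_1,w_2\}$. By the first and fifth rows it is $\{u_1,u_2,w_2\}$, which is a shift of $\{u_0,w_1,u_1\}$, or it is $\{u_0,w_1,w_2\}$. By the third row, neither of the latter two is last on $u_0w_1$. ∎

**3.1.3.** *Remark.* Directing each line by $\tau$ gives a finite directed graph on the vertices with no sink, and hence a directed cycle. This is the non-Euclidean behavior discovered by Edmonds, Fukuda and Mandel; see [BLSWZ, Ch. 10].

### 3.2. Flattening onto a tetrahedron

**3.2.1.** None of the six forms is proportional to $\tau$. We can therefore choose linear coordinates $(X,Y,\tau)$ in which each has a nonzero $X$-coefficient. Dividing by these coefficients, and reorienting $\Lambda$ accordingly, we write them as
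$$\lambda_j=X+\beta_jY+\gamma_j\tau,\qquad j=1,\dots,6 .$$
This does not change which rays are free. The $\beta_j$ are distinct, because $\tau$ is nonzero on every ray. Replacing $\tau$ by a large positive multiple, we may assume that
$$|\gamma_j-\gamma_k|\le\tfrac1{10}|\beta_j-\beta_k|\quad\text{for all }j,k. \tag{1}$$

**3.2.2.** Consider the affine $3$-space $\{x_0+x_1+x_2+x_3=1\}\subset\mathbb R^4$, with indices now taken modulo $4$. For each $i$, put
$$y_i=x_{i+2}-x_{i+3},\qquad t_i=x_{i+1}-3 .$$
Then $(x_i,y_i,t_i)$ are affine coordinates centered at the point $p_i$ where $(x_i,x_{i+1},x_{i+2},x_{i+3})=(0,3,-1,-1)$.

For a small $\varepsilon>0$, the *bundle* $i$ consists of the six planes defined by
$$h_{ij}=x_i+\varepsilon(\beta_jy_i+\gamma_jt_i)=\varepsilon\,\lambda_j(x_i/\varepsilon,\,y_i,\,t_i),\qquad j=1,\dots,6 .$$
Among the resulting $24$ planes, those through $p_i$ are exactly those of bundle $i$. Their linear parts admit $\Lambda$ as a lifting, with $\tau$ corresponding to the linear part of $t_i$.

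**3.2.3.** Two planes of bundle $i$ meet in a line through $p_i$ on which $y_i=\kappa t_i$, where $|\kappa|\le\frac1{10}$ by (1). Parametrized by $t=t_i$, this line converges as $\varepsilon\to0$ to
$$x_i=0,\qquad x_{i+1}=3+t,\qquad x_{i+2}=-1-\tfrac{1-\kappa}2\,t,\qquad x_{i+3}=-1-\tfrac{1+\kappa}2\,t. \tag{2}$$
For small $\varepsilon$ it therefore meets every other plane transversally. It meets bundle $i+1$ near $t=-3$, bundles $i+2$ and $i+3$ in the range $-\frac52<t<-\frac32$, and the rest of bundle $i$ at $t=0$.

Three planes from distinct bundles also have independent linear parts for small $\varepsilon$, since any three of the $x_i$ do. Hence the $24$ linear parts form a generic family.

**3.2.4.** *Theorem.* There is a uniform oriented matroid $M$ of rank $4$ on $25$ elements with a mutation-free element $g$ such that $M/g$ is realizable.

*Proof.* Fix a sufficiently small $\varepsilon$, and apply §2.2.2 with a copy of $\Lambda$ at each of $p_0,\dots,p_3$. The result $M$ is a lifting of the $24$ linear parts, so $M/g$ is realizable. If a ray of the real arrangement is crossed by a plane not containing its initial vertex, then it is also crossed in $M$, because the relevant values of $\chi_0$ are nonzero.

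We verify the hypothesis of §2.1.3 for each vertex $\{a,b,c\}$.

*All three planes belong to bundle $i$.* By §3.2.3, every ray along which $t_i$ decreases is crossed by bundle $i+1$. By §3.1.2, one of the three rays along which $t_i$ increases is crossed within bundle $i$. The corresponding line carries no free ray.

*The planes $a,b$ belong to bundle $i$, and $c$ does not.* If $c$ belongs to bundle $i+2$ or $i+3$, then both rays along $ab$ are crossed, by §3.2.3.

If $c$ belongs to bundle $i+1$, then by (2) the vertex is close to the point with
$$x_i=x_{i+1}=0,\qquad x_{i+2}=\tfrac{1-3\kappa}2,\qquad x_{i+3}=\tfrac{1+3\kappa}2.$$
This point is interior to an edge of the tetrahedron $\{x_0,\dots,x_3\ge0\}$, and the line $ac$ is close to the line of that edge. One of its rays is therefore crossed by bundle $i+2$ and the other by bundle $i+3$.

*The three planes belong to distinct bundles.* Call the missing bundle $i+1$, and let $a,b,c$ belong to bundles $i,i+2,i+3$, respectively. The vertex is close to the corner $x_{i+1}=1$ of the tetrahedron. Along both $ab$ and $ac$, the ray on which $x_{i+1}$ decreases is crossed by bundle $i+1$.

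The opposite rays have $(y_i,t_i)$-components close to $(1,1)$ and $(-1,1)$, respectively. Let $a$ be defined by $h_{ij}$ and choose $k\ne j$. On the plane $a$ we have
$$h_{ik}=\varepsilon\big((\beta_k-\beta_j)y_i+(\gamma_k-\gamma_j)t_i\big).$$
By (1), the linear part of this function has opposite signs on the two rays. Whichever side of $h_{ik}$ the vertex lies on, one of them is crossed. Hence one of the lines $ab,ac$ carries no free ray. ∎

## 4. Components of the mutation graph

In §4.1 we recall the two results of Gu and Knauer that turn mutation-free elements into invariants of the mutation graph. In §4.2 we apply them to obtain two inequivalent liftings of one generic family. The count follows in §4.3.

### 4.1. Bases that cannot be mutated

**4.1.1.** Let $M_1,M_2$ be oriented matroids whose ground sets share only an element $g$, which is neither a loop nor a coloop of either. Their *parallel connection* is the oriented matroid whose covectors are the sign vectors restricting to covectors of both [HN11]; see also [GK26, §3]. It follows that its contraction by $g$ is $M_1/g\oplus M_2/g$.

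**4.1.2.** *Lemma* ([GK26, Lem. 3.1]). Suppose that $M_1,M_2$ are simple, of ranks $r_1,r_2$, and that $g$ is mutation-free in both. Deleting $g$ from their parallel connection gives a simple oriented matroid of rank $r_1+r_2-1$ in which every tope has at least $r_1+r_2$ facets.

**4.1.3.** *Lemma* ([GK26, Lem. 4.1]). Let $N$ be simple, and let $U\rightsquigarrow N$ with $U$ uniform. If a basis of $N$ is a mutation of $U$, then $N$ has a simplicial tope.

In particular, if $N$ has no simplicial tope, then the uniform oriented matroids $U$ with $U\rightsquigarrow N$ form a union of components of the mutation graph.

### 4.2. Two inequivalent liftings

**4.2.1.** *Lemma.* Let $\Pi$ be an oriented matroid of rank $r\geq 2$ on $F\sqcup\{g\}$, where $g$ is not a loop and $\Pi/g$ is realizable. Then there is a uniform $\Gamma\rightsquigarrow\Pi$ such that $\Gamma/g$ is realizable.

*Proof.* Treat the elements $e\in F$ one at a time. Choose a basis $b_1,\dots,b_r$ of the current oriented matroid, form the lexicographic extension for the list $e,b_1,\dots,b_r$, delete $e$, and give its name to the new element. This preserves every nonzero value of the chirotope.

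Applying the defining formula to tuples containing $g$, we see that the contraction by $g$ also undergoes a lexicographic extension and a deletion. It therefore remains realizable.

The new element completes every independent $(r-1)$-set to a basis, so it lies in no circuit of size at most $r$. Suppose that such a circuit existed at the end. It would meet $F$, since $g$ is not a loop. It would already have been a circuit just after the last of its elements was replaced, which is impossible. Hence the result is uniform. ∎

**4.2.2.** *Proposition.* For every $r\ge7$ there is a generic family of $r+41$ integral linear forms on $\mathbb R^{r-1}$ with two liftings $\Gamma^+,\Gamma^-$ such that $\Gamma^+\setminus g$ and $\Gamma^-\setminus g$ lie in different components of the mutation graph.

*Proof.* Take the parallel connection at $g$ of two copies of $M$ from §3.2.4, and add $r-7$ coloops. Call the result $\Pi$ and its ground set $F\sqcup\{g\}$, so that $|F|=r+41$.

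Each coloop adds one to the rank and one facet to each tope. By §4.1.2, $N=\Pi\setminus g$ is therefore simple of rank $r$, and each of its topes has at least $r+1$ facets. In particular, none is simplicial.

The contraction $\Pi/g$ is a direct sum of realizable oriented matroids. Let $\Gamma^+\rightsquigarrow\Pi$ be given by §4.2.1. Then $\Gamma^+/g$ is uniform and realizable. Since its realizations form an open set, it is realized by integral forms $(\ell_e)_{e\in F}$, of which $\Gamma^+$ is a lifting.

We have $\Gamma^+\setminus g\rightsquigarrow N$. By §4.1.3, it suffices to find a lifting without this property.

Choose distinct bases $B_0,B_1$ of $N$. For an $r$-subset $B\subseteq F$, the determinant of the affine functions $(\ell_e+b_e)_{e\in B}$ is a linear form in $b\in\mathbb R^F$. By genericity its support is exactly $B$, so these forms are pairwise non-proportional. Pick $b$ at which only the form of $B_0$ vanishes, and move it slightly to either side of that hyperplane.

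We obtain two liftings whose chirotopes differ only on $B_0$. The product of the signs on $B_0$ and $B_1$ is opposite in the two, so in one of them it disagrees with the corresponding product in $N$. Take that one as $\Gamma^-$. ∎

### 4.3. The count

**4.3.1.** *Proposition.* Let $r\ge3$. Suppose that a generic family $(\ell_e)_{e\in F}$ of more than $r$ integral forms on $\mathbb R^{r-1}$ has liftings $\Gamma^\pm$ whose deletions of $g$ lie in different components. Let $K=\sum_e\|\ell_e\|_1$. Then for all $n\ge K$,
$$c(n,r)\ \ge\ 2^{\lfloor n/K\rfloor^{\,r-1}}.$$

*Proof.* Let $q=\lfloor n/K\rfloor$ and $P=\{1,\dots,q\}^{r-1}$. The form $\ell_e$ takes at most $\|\ell_e\|_1\,q$ values on $P$. Hence there are at most $n$ affine functions $\ell_e-j$ with $e\in F$ and $j\in\ell_e(P)$. Add further distinct functions of this shape, with $j\notin\mathbb Z$, until there are exactly $n$.

This arrangement satisfies the assumptions of §2.2.1. Each $p\in P$ lies on exactly one hyperplane for each $e\in F$, which identifies $E_p$ with $F$.

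For a function $\sigma\colon P\to\{+,-\}$, apply §2.2.2 with $\Lambda_p=\Gamma^{\sigma(p)}$ and delete $g$. We obtain a uniform oriented matroid $U_\sigma$ of rank $r$ on the $n$ hyperplanes, whose restriction to $E_p$ is $\Gamma^{\sigma(p)}\setminus g$.

A mutation either leaves the restriction to $E_p$ unchanged or changes it by a mutation. A path from $U_\sigma$ to $U_{\sigma'}$ therefore connects $\Gamma^{\sigma(p)}\setminus g$ to $\Gamma^{\sigma'(p)}\setminus g$ for every $p$, and this forces $\sigma=\sigma'$. The $2^{|P|}$ oriented matroids $U_\sigma$ thus lie in distinct components. ∎

**4.3.2.** *Theorem.* For every fixed $r\ge7$, we have $c(n,r)=2^{\Theta(n^{r-1})}$. The same holds for the mutation graphs on reorientation classes and on their isomorphism classes.

*Proof.* The lower bound follows from §4.2.2 and §4.3.1, since $K$ depends only on $r$. The upper bound is the bound on the number of vertices recalled in the preliminaries.

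Reorientations and relabelings act on the mutation graph by automorphisms. The components of either quotient graph are the orbits of components under a group of order at most $2^n n!=2^{O(n\log n)}$. Passing to a quotient therefore does not affect the estimate. ∎

**4.3.3.** *Remark.* Duality identifies the mutation graphs of ranks $r$ and $n-r$, so the theorem also applies in each fixed corank at least $7$. The restriction $r\ge7$ enters only through §4.2.2. By §4.3.1, one pair of inequivalent liftings in rank $4$, $5$ or $6$ would give the same estimate in that rank.

## References

[BLSWZ] A. Björner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler. *Oriented Matroids*. 2nd ed., Cambridge University Press, 1999.

[BR01] J. Bokowski and H. Rohlfs. "On a mutation problem for oriented matroids". *European J. Combin.* 22 (2001).

[GK26] Q. Gu and K. Knauer. "Neither simpliciality nor mutation connectivity: conjectures of Las Vergnas and Cordovil–Las Vergnas fail". arXiv:2609.15850 (2026).

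[Hal04] H. T. Hall. "Counterexamples in discrete geometry". PhD thesis, University of California, Berkeley, 2004.

[HN11] W. Hochstättler and R. Nickel. "Joins of oriented matroids". *European J. Combin.* 32 (2011).

[KM23] K. Knauer and T. Marc. "Corners and simpliciality in oriented matroids and partial cubes". *European J. Combin.* 112 (2023).

[Liu20] G. Liu. "A counterexample to the extension space conjecture for realizable oriented matroids". *J. London Math. Soc.* 101 (2020).

[LMP25] G. Laplante-Anfossi, A. M. Medina-Mardones and A. Padrol. "Framed polytopes and higher categories". arXiv preprint (2025).

[Ric93] J. Richter-Gebert. "Oriented matroids with few mutations". *Discrete Comput. Geom.* 10 (1993).

[Rin57] G. Ringel. "Über Geraden in allgemeiner Lage". *Elem. Math.* 12 (1957).

[RS88] J.-P. Roudneff and B. Sturmfels. "Simplicial cells in arrangements and mutations of oriented matroids". *Geom. Dedicata* 27 (1988).
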